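\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\LH}{\textup{\textsc{List $H$-Coloring}}}
\newcommand{\containment}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\renewcommand{\leq}{\leqslant}
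\renewcommand{\geq}{\geqslant}

\title{Short proofs of the kernel bounds for list $H$-coloring\\parameterized by vertex cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$. In \LH{} we receive a graph $G$ whose vertices carry lists of vertices of $H$, and we look for an edge-preserving map from $G$ to $H$ that takes its values from the lists. Piecyk, Pieterse, Rz\k{a}\.zewski, and Wahlstr\"om [arXiv 2025] studied kernels for this problem in terms of the size $k$ of a vertex cover of $G$. They introduced invariants $c^*$ and $d^*$ of $H$, with $c^*-1\leq d^*\leq c^*$, and proved the following for every $H$ in the hard case of the complexity dichotomy.
\begin{itemize}
\item There is a kernel with $\Oh(k^{c^*})$ vertices and edges.
\item Kernels of size $\Oh(k^{d^*-\eps})$ do not exist, unless \containment.
\item If $d^*<c^*$, the exponent $c^*$ can be lowered by $2^{1-c^*}$.
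\item The exponent $d^*$ is attained if $\Delta(H)\leq c^*$, and for powers of long cycles.
\end{itemize}
We give simpler proofs, with no loss in any statement. The only gadget in our lower bound is one path on seven vertices. The tight kernels come from a single parity rule, which needs no polynomial encoding of $H$. All upper bounds are proved from first principles.
\end{abstract}

\section{Introduction}

Let $H$ be a fixed graph, in which loops are allowed. We call its vertices \emph{colors}. An instance of \LH{} consists of a graph $G$ and a list $\cL(v)\subseteq V(H)$ for each $v\in V(G)$. The task is to decide whether there is a \emph{list homomorphism}, that is, a choice of colors $\vphi(v)\in\cL(v)$ under which adjacent vertices receive adjacent colors. Taking $H=K_q$ gives list coloring with $q$ colors.

Hell and Ne\v{s}et\v{r}il~\cite{HN} classified the complexity of the problem without lists. Feder, Hell, and Huang~\cite{FHH} did so with lists: the problem is in $\mathsf{P}$ for the so-called \emph{bi-arc graphs} $H$ and is $\mathsf{NP}$-hard for all others. We will not need the definition of this class.

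\paragraph{Kernelization of \LH.}
In the hard cases one may ask how far an instance can be shrunk in polynomial time. Chen, Jansen, Okrasa, Pieterse, and Rz\k{a}\.zewski showed that, measured by the number of vertices, essentially nothing can be gained.

\begin{theorem}[\cite{CJOPR}]\label{thm:quadratic}
If $H$ is not bi-arc and $\eps>0$, then \LH{} on $n$-vertex graphs has no generalized kernel of size $\Oh(n^{2-\eps})$, unless \containment.
\end{theorem}

From now on the parameter is the size $k$ of a vertex cover of $G$. For $q$-coloring, Jansen and Kratsch~\cite{JK} found a kernel with $\Oh(k^q)$ vertices. Jansen and Pieterse~\cite{JP19} used low-degree polynomials to reach $\Oh(k^{q-1})$, and $\Oh(k^{\Delta(H)})$ for general $H$. Berkman and Haviv~\cite{BH} obtained finer bounds for the problem without lists. For the list version, Piecyk, Pieterse, Rz\k{a}\.zewski, and Wahlstr\"om~\cite{PPRW} defined two invariants with $c^*(H)-1\leq d^*(H)\leq c^*(H)$ (see Section~\ref{sec:def}) and proved the next five theorems. The first two determine the best exponent to within one.

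\begin{restatable}{theorem}{thmsimple}\label{thm:simple}
For every graph $H$, \LH{} has a kernel with $\Oh(k^{c^*(H)})$ vertices and edges.
\end{restatable}

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Suppose that $H$ is not bi-arc and $\eps>0$. Unless \containment, \LH{} has neither a generalized kernel of size $\Oh(k^{d^*(H)-\eps})$ nor a kernel with $\Oh(k^{d^*(H)-\eps})$ vertices and edges.
\end{restatable}

The other three close or narrow the gap. Here $C_\ell^p$ is the $p$-th power of the cycle of length $\ell$.

\begin{restatable}{theorem}{thmdegree}\label{thm:degree}
If $H$ is not bi-arc and $\Delta(H)\leq c^*(H)$, then \LH{} has a kernel with $\Oh(k^{d^*(H)})$ vertices and edges. This exponent is optimal unless \containment.
\end{restatable}

\begin{restatable}{theorem}{thmcycles}\label{thm:cycles}
If $H=C_\ell^p$ with $p\geq2$ and $\ell>6p$, then \LH{} has a kernel with $\Oh(k^p)$ vertices and edges. This exponent is optimal unless \containment.
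\end{restatable}

\begin{restatable}{theorem}{thmeps}\label{thm:eps}
If $H$ is not bi-arc, then \LH{} has a kernel with $\Oh(k^{d^*(H)+1-\eps})$ vertices and edges, where $\eps=2^{1-c^*(H)}$.
\end{restatable}

It is conjectured in~\cite{PPRW} that the exponent $d^*(H)$ can always be attained. We do not settle this.

\paragraph{Our contribution.}
We reprove Theorems~\ref{thm:simple}--\ref{thm:eps}. The marking argument for Theorem~\ref{thm:simple} is the known one, and we include it because the other kernels are built on it. The remaining proofs are simplified as follows.

The lower bound in~\cite{PPRW} joins four different paths into inequality and compatibility gadgets. These are then assembled into a variable gadget that keeps all copies of a variable synchronized. We observe that synchronization is unnecessary. It is enough that a literal and its negation are never both claimed to be true, and one path enforces this.

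Theorems~\ref{thm:degree} and~\ref{thm:cycles} are obtained in~\cite{PPRW} by encoding colorings with Boolean variables and forbidding tuples of colors by polynomials. For Theorem~\ref{thm:degree}, the polynomials come from a structural lemma and the analysis of a linear system, and the case $c^*(H)=\Delta(H)+1$ is delegated to~\cite{JP19}. We instead look for linear dependencies among subsets of the vertex cover, where $H$ plays no role. Theorem~\ref{thm:degree} then follows from one double count and two applications of a short lemma (Lemma~\ref{lem:apex}). Theorem~\ref{thm:cycles} follows from the same double count and one parity formula, valid for all $p\geq2$. Finally, we prove Theorem~\ref{thm:eps} directly, without passing through a general theorem on constraint languages.

The upper bounds rely on no outside results. The lower bound uses the same two earlier theorems as~\cite{PPRW}: the bound of Dell and van Melkebeek~\cite{DvM} for satisfiability, and Theorem~\ref{thm:quadratic} for the case $d^*(H)\leq2$.

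\paragraph{The CSP connection.}
As in~\cite{PPRW}, we regard the vertex cover as the set of variables of a constraint satisfaction problem (CSP) and the other vertices as its constraints. Both of our deletion rules have ancestors in that area. The rule for Theorem~\ref{thm:eps} specializes Carbonnel's argument~\cite{Car}, which rests on a theorem of Erd\H{o}s~\cite{Erd}. The parity rule is the one that Jansen and Pieterse~\cite{JP17} used for \textsc{Not-All-Equal Sat}, following Lov\'asz~\cite{Lov}. Our point is that it remains correct for the graphs $H$ above. A lower bound related to Theorem~\ref{thm:lower}, for CSPs that contain the non-equality relation, is due to Haviv~\cite{Hav}.

Several smaller ideas are taken from~\cite{PPRW}. The clause vertices in Section~\ref{sec:lower} are theirs, and our path generalizes one of their four. The choice of primed vertices in Lemma~\ref{lem:apex} and the two configurations in Section~\ref{sec:degree} occur inside their proof of Theorem~\ref{thm:degree}. The marked sets in Section~\ref{sec:cycles} are those that index their polynomial. Comatchings, with and without an extra common neighbor, were studied for set systems by Pohoata, Yang, and Zhang~\cite{PYZ}.

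\section{Notation and preliminaries}

We write $[n]=\{1,\ldots,n\}$, and we abbreviate $S\setminus\{s\}$ and $S\cup\{z\}$ to $S-s$ and $S+z$. An \emph{$r$-set} is a set of size $r$. Constants in the $\Oh$-notation may depend on $H$.

\paragraph{Graphs.}
For a color $x$, let $N(x)$ be its neighborhood in $H$; it contains $x$ exactly when $x$ has a loop. We put $\Delta(H)=\max_x|N(x)|$. Two colors are \emph{incomparable} if each has a neighbor that the other lacks. A \emph{common neighbor of $S$ in $L$} is a color $w\in L$ with $S\subseteq N(w)$.

\paragraph{Homomorphisms.}
If a list contains distinct colors $x,y$ with $N(x)\subseteq N(y)$, then $y$ can always be used in place of $x$, so $x$ can be deleted from that list. After exhaustive deletions the instance is \emph{reduced}: distinct colors in the same list are incomparable.

\paragraph{Kernels.}
A \emph{generalized kernel} of size $f(k)$ is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance, of some fixed problem, having at most $f(k)$ bits. It is a \emph{kernel} if the two problems coincide. We assume that a vertex cover $X$ of size $k$ is given. This affects only constants, as the endpoints of a maximal matching form a vertex cover of at most twice the minimum size.

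\begin{theorem}[\cite{DvM}]\label{thm:sat}
If $d\geq3$ and $\eps>0$, then \textup{\textsc{$d$-CNF-Sat}} with $n$ variables has no generalized kernel of size $\Oh(n^{d-\eps})$, unless \containment.
\end{theorem}

\section{\boldmath Definition of $c^*(H)$ and $d^*(H)$}\label{sec:def}

\begin{definition}[\cite{PPRW}]
The number $c^*(H)$ is the maximum of $|S|$ over all $L,S\subseteq V(H)$ such that $S$ is an inclusion-minimal set with no common neighbor in $L$.
\end{definition}

\begin{definition}[\cite{PPRW}]
A \emph{lower bound structure} of order $r$ consists of a set $L\subseteq V(H)$, distinct colors $x_1,\ldots,x_r$, and colors $x_1',\ldots,x_r'$, with $x_i'$ incomparable with $x_i$ for each $i$. We require that, among the tuples in $\{x_1,x_1'\}\times\cdots\times\{x_r,x_r'\}$, the tuple $(x_1,\ldots,x_r)$ is the only one with no common neighbor in $L$. The number $d^*(H)$ is the largest order of such a structure, or $0$ if there is none.
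\end{definition}

Throughout, $c=c^*(H)$ and $d=d^*(H)$. A \emph{comatching} of order $r$ is a sequence of pairs of colors $(s_i,w_i)_{i\in[r]}$ such that $s_i$ is adjacent to $w_j$ if and only if $i\neq j$. Note that the colors $s_i$ are then pairwise incomparable.

If $\{s_1,\ldots,s_r\}$ is a minimal set with no common neighbor in $L$, we get a comatching by choosing $w_i\in L$ adjacent to all $s_j$ with $j\neq i$. Conversely, a comatching gives such a set for $L=\{w_1,\ldots,w_r\}$. So \emph{$c$ is the largest order of a comatching}.

\begin{lemma}\label{lem:apex}
Let $(s_i,w_i)_{i\in[r]}$ be a comatching and let $z$ be adjacent to all of $w_1,\ldots,w_r$. If $N(s_i)\not\subseteq N(z)$ for some $i$, then $d\geq r$.
\end{lemma}
\begin{proof}
Say $N(s_1)\not\subseteq N(z)$. As $w_1\in N(z)\setminus N(s_1)$, the colors $s_1$ and $z$ are incomparable. Take $L=\{w_1,\ldots,w_r\}$, $x_i=s_i$ for all $i$, $x_1'=z$, and $x_i'=s_1$ for $i\geq2$. The unprimed tuple has no common neighbor in $L$. In any other tuple, let $j$ be the last primed position. Then each entry is $z$ or some $s_i$ with $i\neq j$, so $w_j$ is a common neighbor.
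\end{proof}

\begin{corollary}\label{cor:cd}
We have $c-1\leq d\leq c$.
\end{corollary}
\begin{proof}
In a lower bound structure, $\{x_1,\ldots,x_d\}$ is a minimal set with no common neighbor in $L$, so $d\leq c$. If $c\geq2$, remove the last pair from a comatching of order $c$ and apply Lemma~\ref{lem:apex} with $z=s_c$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\thmlower*

Here is the only gadget that we need.

\begin{lemma}\label{lem:path}
Consider a lower bound structure of order $d\geq3$, and let $i,j\in[d]$, possibly equal. There is a seven-vertex path $P_{ij}$ with lists, whose ends have lists $\{x_i,x_i'\}$ and $\{x_j,x_j'\}$, such that a list homomorphism can color the ends with $(x_i',x_j)$ or with $(x_i,x_j')$, but not with $(x_i',x_j')$.
\end{lemma}
\begin{proof}
For $m\in[d]$, let $w_m\in L$ be a common neighbor of the tuple primed only in position $m$. Thus $w_m$ is adjacent to $x_m'$ and to every $x_h$ with $h\neq m$, and hence not to $x_m$. By incomparability we can also pick $u_m\in N(x_m)\setminus N(x_m')$. Since $d\geq3$, there are indices $\alpha\neq i$ and $\beta\notin\{j,\alpha\}$. The lists along $P_{ij}$ are the columns of the array
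\[
\begin{array}{ccccccc}
x_i' & w_i & x_\alpha & w_\beta  & x_j     & u_j & x_j\\[3pt]
x_i  & u_i & x_i      & w_\alpha & x_\beta & w_j & x_j'
\end{array}
\]
Both rows are walks in $H$, which gives the two required colorings. The top entry of each column is non-adjacent to the bottom entry of the next one. So a list homomorphism that starts with $x_i'$ stays in the top row and ends with $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An instance with $N$ vertices and edges can be written with $\Oh(N\log N)$ bits, so it suffices to rule out generalized kernels. For $d\leq2$ this is Theorem~\ref{thm:quadratic}, because $V(G)$ is a vertex cover. Let $d\geq3$ and fix a lower bound structure of order $d$. Take a $d$-CNF formula with $n$ variables, and repeat literals so that every clause has length exactly $d$. Build an instance as follows.
\begin{enumerate}
\item For each literal $\lambda$ and each $i\in[d]$, create a vertex $v_{\lambda,i}$ with list $\{x_i,x_i'\}$.
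\item For each variable $y$ and all $i,j\in[d]$, join $v_{y,i}$ to $v_{\neg y,j}$ by a new copy of $P_{ij}$.
\item For each clause $\lambda_1\vee\cdots\vee\lambda_d$, create a vertex with list $L$ and neighbors $v_{\lambda_1,1},\ldots,v_{\lambda_d,d}$.
\end{enumerate}
The $(2d+5d^2)n$ vertices from the first two steps form a vertex cover. By Theorem~\ref{thm:sat}, it remains to check that the instance is equivalent to the formula.

Given a satisfying assignment, color $v_{\lambda,i}$ with $x_i'$ if $\lambda$ is true and with $x_i$ otherwise. Every path has exactly one primed end, so it can be colored. Every clause vertex has a primed neighbor, so it can be colored from $L$.

Given a list homomorphism, call $\lambda$ \emph{claimed} if $v_{\lambda,i}$ has color $x_i'$ for some $i$. By Lemma~\ref{lem:path}, no literal is claimed together with its negation, so some assignment makes all claimed literals true. Each clause contains a claimed literal, since $x_1,\ldots,x_d$ have no common neighbor in $L$.
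\end{proof}

\section{Simple kernel}\label{sec:simple}

From here on, the instance $(G,\cL)$ is reduced and has a vertex cover $X$ of size $k$. Two incomparable colors yield a comatching of order $2$. Hence, if $c\leq1$, all lists have size at most one and the instance can be solved outright. This meets all our upper bounds. (If $c=0$, then $H$ is complete with all loops and is bi-arc, so only Theorem~\ref{thm:simple} concerns it.) We therefore assume $c\geq2$, and so $d\geq1$.

A \emph{coloring} is a map $\vphi\colon X\to V(H)$ that respects the lists. A \emph{constraint} is a pair $(A,L)$ with $|A|\leq c$ such that some $v\in V(G)\setminus X$ has list $L$ and is adjacent to all vertices of $A$. A coloring $\vphi$ \emph{satisfies} $(A,L)$ if $\vphi(A)$ has a common neighbor in $L$. A family of constraints is \emph{sufficient} if every coloring that satisfies its members satisfies all constraints.

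\begin{lemma}\label{lem:build}
Given a sufficient family $\cC$, we can compute in polynomial time an equivalent instance with vertex cover $X$ and with $\Oh(k^{\min(d,2)}+|\cC|)$ vertices and edges.
\end{lemma}
\begin{proof}
A coloring $\vphi$ extends to a vertex $v\notin X$ exactly when $\vphi(N_G(v))$ has a common neighbor in $\cL(v)$. By the definition of $c$, it is enough to test this on subsets of size at most $c$. So $\vphi$ extends to all vertices outside $X$ if and only if it satisfies all constraints, that is, if and only if it satisfies $\cC$. We may thus replace $V(G)\setminus X$ by one vertex with neighborhood $A$ and list $L$ for each $(A,L)\in\cC$. This finishes the proof if $d\geq2$.

If $d=1$, we also thin out $G[X]$. For each ordered pair of lists $(L,L')$, view the edges $ab$ of $G[X]$ with $\cL(a)=L$ and $\cL(b)=L'$ as a bipartite graph on two copies of $X$, and choose a spanning forest. Keep only the $\Oh(k)$ edges that occur in these forests. By induction along forest paths, the deleted edges are implied once we show the following: if $x,y',x',y$ is a walk in $H$ with $x,x'\in L$ and $y,y'\in L'$, then $xy\in E(H)$. Suppose not. Then $x\neq x'$ and $y\neq y'$, so both pairs are incomparable. Pick $s\in N(y)\setminus N(y')$. Lemma~\ref{lem:apex}, for the comatching $(x,y),(s,y')$ and $z=x'$, gives $d\geq2$, a contradiction.
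\end{proof}

\thmsimple*
\begin{proof}
There are $\Oh(k^c)$ constraints, and they can be listed in polynomial time. Apply Lemma~\ref{lem:build} to the family of all of them.
\end{proof}

\section{Improved kernels}

Call a constraint $(A,L)$ \emph{full} if $|A|=c$. We always keep the $\Oh(k^{c-1})$ constraints that are not full. Fix a linear order on $X$. If $A=\{a_1<\cdots<a_c\}$, the \emph{type} of $(A,L)$ is $(L,\cL(a_1),\ldots,\cL(a_c))$. There are $\Oh(1)$ types.

We delete full constraints one at a time. A deletion is \emph{safe} if every coloring that satisfies the remaining constraints also satisfies the deleted one. Safe deletions leave a sufficient family.

\begin{observation}\label{obs:minimal}
If $\vphi$ satisfies all constraints that are not full but violates $(A,L)$, then $\vphi(A)$ has size $c$ and is a minimal set with no common neighbor in $L$.
\end{observation}
\begin{proof}
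For every proper subset $A'$ of $A$, the pair $(A',L)$ is a constraint that $\vphi$ satisfies.
\end{proof}

A \emph{box} in $X^r$ is a set $\{a_1,b_1\}\times\cdots\times\{a_r,b_r\}$ with $a_i\neq b_i$ for all $i$. We include the standard proof of the bound on sets without boxes.

\begin{lemma}[Erd\H{o}s~\cite{Erd}]\label{lem:box}
If $F\subseteq X^r$ contains no box, then $|F|\leq 2k^{r-2^{1-r}}$.
\end{lemma}
\begin{proof}
For $r=1$ we have $|F|\leq1$. Let $r\geq2$. For $y\in X^{r-1}$, let $m(y)$ be the number of $a$ with $(y,a)\in F$. For $a\neq b$, the set $\{y : (y,a),(y,b)\in F\}$ contains no box. So induction and $|F|\leq k^r$ give
\[
\sum_y m(y)^2\leq |F|+k^2\cdot 2k^{r-1-2^{2-r}}\leq 3k^{r+1-2^{2-r}}.
\]
By Cauchy--Schwarz, $|F|^2\leq k^{r-1}\sum_y m(y)^2\leq 3k^{2r-2^{2-r}}$.
\end{proof}

\thmeps*
\begin{proof}
By Theorem~\ref{thm:simple} and Corollary~\ref{cor:cd} we may assume $d=c-1$. Regard the sets $A$ of full constraints as increasing tuples. While the tuples of some type contain a box $\prod_i\{a_i,b_i\}$, delete the constraint of that type on $(a_1,\ldots,a_c)$. Boxes can be found by exhaustive search. By Lemma~\ref{lem:box}, $\Oh(k^{c-\eps})$ constraints survive, so by Lemma~\ref{lem:build} it suffices to prove that the deletions are safe.

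Suppose that $\vphi$ satisfies the remaining constraints and violates the deleted one, whose list is $L$. Put $x_i=\vphi(a_i)$ and $x_i'=\vphi(b_i)$. The colors $x_i$ are distinct by Observation~\ref{obs:minimal}. They have no common neighbor in $L$, but they have one after any nonempty set of positions is primed. In particular $x_i\neq x_i'$. Since $\cL(a_i)=\cL(b_i)$, the colors $x_i$ and $x_i'$ are incomparable. This is a lower bound structure of order $c>d$, a contradiction.
\end{proof}

\subsection{Parity method}

A family of $c$-sets is \emph{even} if every $(c-1)$-set lies in an even number of its members. An even family $\cF$ of $c$-sets of colors is \emph{bad} if there are $S\in\cF$ and $L\subseteq V(H)$ such that
\begin{itemize}
\item[(B1)] $S$ is a minimal set with no common neighbor in $L$, while every other member of $\cF$ has a common neighbor in $L$, and
\item[(B2)] every color in $\bigl(\bigcup\cF\bigr)\setminus S$ is incomparable with some color in $S$.
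\end{itemize}

\begin{lemma}\label{lem:parity}
If $H$ has no bad family, then \LH{} has a kernel with $\Oh(k^{\min(d,2)}+k^{c-1})$ vertices and edges.
\end{lemma}
\begin{proof}
Represent each $c$-subset of $X$ by the indicator vector, over $\mathrm{GF}(2)$, of its $(c-1)$-subsets. While some type has more than $\binom{k}{c-1}$ constraints, Gaussian elimination finds a nonempty even family $\cZ$ among their sets. Delete a constraint $(A,L)$ of that type with $A\in\cZ$. By Lemma~\ref{lem:build}, we only have to show that this is safe.

Suppose that $\vphi$ satisfies the remaining constraints and violates $(A,L)$. Put $S=\vphi(A)$. Let $\cF$ consist of the $c$-sets of colors that equal $\vphi(A')$ for an odd number of $A'\in\cZ$. We show that $\cF$ is bad.

For $A'\in\cZ$ other than $A$, the set $\vphi(A')$ has a common neighbor in $L$. Together with Observation~\ref{obs:minimal}, this gives $S\in\cF$ and (B1). All sets in $\cZ$ have the same type, so each color of $\bigcup\cF$ shares a list with a color of $S$. This gives (B2).

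Finally, fix a $(c-1)$-set $B$ of colors. Count the pairs $(A',A'')$ in which $A'\in\cZ$ and $A''$ is a $(c-1)$-subset of $A'$ with $\vphi(A'')=B$. The total is even, because each $A''$ lies in an even number of sets $A'$. A set $A'$ contributes $1$ if $\vphi(A')$ is a $c$-set containing $B$, contributes $2$ if $\vphi(A')=B$, and contributes $0$ otherwise. Hence $B$ lies in an even number of members of $\cF$.
\end{proof}

\subsection{Specific graph classes}

It remains to exclude bad families in the two classes.

\subsubsection{Powers of cycles}\label{sec:cycles}

Let $H=C_\ell^p$ with $p\geq2$ and $\ell>6p$. Its colors are the residues modulo $\ell$, and two distinct colors are adjacent when their cyclic distance is at most $p$.

Call a set of colors \emph{short} if it can be represented by integers $t_0<\cdots<t_m$ with $t_m-t_0\leq2p$. Its \emph{gaps} $g_i=t_i-t_{i-1}$ do not depend on the representation. Any color adjacent to some $t_j$ has a representative within distance $3p<\ell-p$ of every $t_i$, so its adjacencies to the set can be read off in the integers. In particular, the common neighbors of a short set $T$ are the integers in
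\begin{equation}\label{eq:common}
[t_m-p,\;t_0+p]\setminus T.
\end{equation}

Call a short $(p+1)$-set \emph{special} if $g_2=\cdots=g_{p-1}=1$ and either $g_1=g_p=1$ or $g_1,g_p\geq2$. (For $p=2$ the first condition is void.) \emph{A special set has no common neighbor}: the interval in~\eqref{eq:common} is $T$ itself in the first case, and lies in $[t_1,t_{p-1}]\subseteq T$ in the second.

\begin{lemma}\label{lem:special}
We have $c=p+1$. Moreover, every minimal set of size $p+1$ with no common neighbor in some $L$ is special.
\end{lemma}
\begin{proof}
The pairs $(i,i)$ for $0\leq i\leq p$ form a comatching, so $c\geq p+1$. Now take any comatching of order $m+1\geq p+1\geq3$, and let $S$ be the set of its first entries. We show that $S$ is special, and in particular that $m=p$.

Any two elements of $S$ have a common neighbor, so their cyclic distance is at most $2p$. Represent all elements within distance $2p$ of one of them. As $\ell>6p$, a difference in $(2p,4p]$ would give a cyclic distance above $2p$. So $S=\{t_0<\cdots<t_m\}$ is short.

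Let $w_i$ be the partner of $t_i$ in the comatching. For $0<i<m$, the color $w_i$ lies in $[t_m-p,t_0+p]$ and hence within distance $p$ of $t_i$. It is not adjacent to $t_i$, so $w_i=t_i$. Thus the $m-1\geq p-1$ inner elements of $S$ lie in $[t_m-p,t_0+p]$.

If $t_m-t_0\leq p$, then $S$ consists of $p+1$ consecutive integers. If $t_m-t_0\geq p+2$, the inner elements fit only when $t_m-t_0=p+2$ and they fill $[t_0+2,t_m-2]$. In both cases $S$ is special. Suppose that $t_m-t_0=p+1$. Since $w_0$ is adjacent to $t_m$ but not to $t_0$, we have $w_0>t_m$. It is also adjacent to $t_1$, so $t_1\geq t_0+2$. Symmetrically, $t_{m-1}\leq t_m-2$. This leaves only $p-2$ places for the inner elements, which is impossible.
\end{proof}

\thmcycles*
\begin{proof}
Call a short $p$-set \emph{marked} if its first gap is at least $2$ and its other gaps equal $1$. We count, modulo $2$, the marked subsets of a short set $T=\{t_0<\cdots<t_p\}$. Write $[\,\cdot\,]$ for the truth value of a condition.
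\begin{itemize}
\item Deleting $t_0$ contributes $[g_2\geq2]\,[g_3=\cdots=g_p=1]$, and deleting $t_1$ contributes $[g_3=\cdots=g_p=1]$. Modulo $2$, these add up to $[g_2=\cdots=g_p=1]$.
\item Deleting $t_i$ with $1<i<p$ creates a gap of size at least $2$ that is not the first, so it contributes $0$.
\item Deleting $t_p$ contributes $[g_1\geq2]\,[g_2=\cdots=g_{p-1}=1]$.
\end{itemize}
The total is
\[
[g_2=\cdots=g_{p-1}=1]\cdot\bigl([g_p=1]+[g_1\geq2]\bigr)\pmod 2,
\]
which is odd exactly when $T$ is special.

In a bad family, $S$ is special by Lemma~\ref{lem:special}. Every other member has a common neighbor, so it is short and not special. Hence the number of incidences between members and marked sets is odd, which is impossible in an even family. Lemma~\ref{lem:parity} now gives the kernel.

Loopless bi-arc graphs are bipartite~\cite{FHH}, so $H$ is not bi-arc. As $d\geq c-1=p$, optimality follows from Theorem~\ref{thm:lower}.
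\end{proof}

\subsubsection{\boldmath Small-degree graphs $H$}\label{sec:degree}

\thmdegree*
\begin{proof}
Optimality is Theorem~\ref{thm:lower}. For the kernel we may assume $d=c-1$, by Theorem~\ref{thm:simple} and Corollary~\ref{cor:cd}. By Lemma~\ref{lem:parity}, it suffices to derive $d\geq c$ from the existence of a bad family $\cF$. Let $S$ be as in (B1).

Since $\Delta(H)\leq c$, every member $T\neq S$ of $\cF$ is the entire neighborhood of a color $w(T)$. Since $\cF$ is even, for each $T\in\cF$ and $t\in T$ there is a member $T_t\neq T$ that contains $T-t$. It does not contain $t$.

\medskip\noindent\emph{Case 1: some $T\in\cF$ has $|T\cap S|\leq c-2$.}
Then neither $T$ nor any $T_t$ equals $S$. The pairs $(w(T_t),t)$ for $t\in T$ form a comatching of order $c$. The color $z=w(T)$ is adjacent to every $t\in T$, and $N(w(T_t))=T_t\not\subseteq T=N(z)$. Lemma~\ref{lem:apex} gives $d\geq c$.

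\medskip\noindent\emph{Case 2: every member other than $S$ shares $c-1$ colors with $S$.}
By evenness there is such a member, say $T=S-s_0+z$ with $z\notin S$. For $s\in S-s_0$, the member $T_s$ contains $z$ and misses $s$, so it equals $S-s+z$. Thus $S-s+z\in\cF$ for every $s\in S$. The pairs $(s,w(S-s+z))$ for $s\in S$ form a comatching of order $c$, and $z$ is adjacent to all their second entries. By (B2), $z$ is incomparable with some $s\in S$. Lemma~\ref{lem:apex} again gives $d\geq c$.
\end{proof}

This theorem also covers the remaining examples of~\cite{PPRW}. Cliques $K_q$ with $q\geq3$ satisfy $\Delta<q\leq c$, and cycles of length at least five satisfy $\Delta=2\leq c$.

\begin{thebibliography}{99}

\bibitem{BH} Y.~Berkman and I.~Haviv.
Kernelization for $H$-coloring.
In \emph{IPEC 2025}, LIPIcs 358, article 5, 2025. arXiv:2507.13129.

\bibitem{Car} C.~Carbonnel.
On redundancy in constraint satisfaction problems.
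In \emph{CP 2022}, LIPIcs 235, article 11, 2022.

\bibitem{CJOPR} H.~Chen, B.~M.~P. Jansen, K.~Okrasa, A.~Pieterse, and P.~Rz\k{a}\.zewski.
Sparsification lower bounds for list $H$-coloring.
\emph{ACM Trans. Comput. Theory}, 15, 2023. arXiv:2009.08353.

\bibitem{DvM} H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses.
\emph{J. ACM}, 61(4), article 23, 2014.

\bibitem{Erd} P.~Erd\H{o}s.
On extremal problems of graphs and generalized graphs.
\emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{FHH} T.~Feder, P.~Hell, and J.~Huang.
Bi-arc graphs and the complexity of list homomorphisms.
\emph{J. Graph Theory}, 42(1):61--80, 2003.

\bibitem{Hav} I.~Haviv.
Kernelization bounds for constrained coloring.
In \emph{MFCS 2026}, LIPIcs 386, article 53, 2026. arXiv:2604.21531.

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il.
On the complexity of $H$-coloring.
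\emph{J. Combin. Theory Ser. B}, 48(1):92--110, 1990.

\bibitem{JK} B.~M.~P. Jansen and S.~Kratsch.
Data reduction for graph coloring problems.
\emph{Inform. and Comput.}, 231:70--88, 2013.

\bibitem{JP17} B.~M.~P. Jansen and A.~Pieterse.
Sparsification upper and lower bounds for graph problems and Not-All-Equal SAT.
\emph{Algorithmica}, 79, 2017. arXiv:1509.07437.

\bibitem{JP19} B.~M.~P. Jansen and A.~Pieterse.
Optimal data reduction for graph coloring using low-degree polynomials.
\emph{Algorithmica}, 81, 2019. arXiv:1802.02050.

\bibitem{Lov} L.~Lov\'asz.
Chromatic number of hypergraphs and linear algebra.
\emph{Studia Sci. Math. Hungar.}, 11:113--114, 1976.

\bibitem{PPRW} M.~Piecyk, A.~Pieterse, P.~Rz\k{a}\.zewski, and M.~Wahlstr\"om.
Kernelization for list $H$-coloring for graphs with small vertex cover.
arXiv:2507.12005, 2025.

\bibitem{PYZ} C.~Pohoata, K.~Yang, and S.~Zhang.
Colorful Helly via induced matchings.
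arXiv:2501.17149, 2025.

\end{thebibliography}

\end{document}
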